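\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Bc{{\mathcal B}}
\def\Hc{{\mathcal H}}
\def\iVH{{\mathcal V}_\Hc^\circ}
\def\eps{\varepsilon}
\def\ebf{\mathbf{e}}
\def\Pr{\textup{P}}
\DeclareMathOperator{\E}{E}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}

\begin{document}

\title{A short proof of the Hsu--Robbins--Erd\H{o}s strong law for first-passage percolation on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For first-passage percolation on a cone in $\Z^d$, $d\ge2$, Ahlberg determined the exact moment condition under which the probabilities of linear order deviations from the time constant are summable against a polynomial weight. We give a short and elementary proof of his theorem, for all exponents $p>0$. Each site is surrounded by a cage of fixed size, each wall of which is the lightest among finitely many parallel candidates. The weights of the cages are finitely dependent and have moments of any prescribed order. This removes the need for regeneration along cylinders, and lets us treat the cone directly, with the full lattice as a special case.

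\begin{keywords}
First-passage percolation, shape theorem, complete convergence, large deviations.
\end{keywords}
\end{abstract}

\section{Introduction}

First-passage percolation, introduced by Hammersley and Welsh~\cite{HW65}, describes growth in a random environment by means of a random metric. Its basic law of large numbers is the Shape Theorem of Richardson~\cite{Ric73}, Cox and Durrett~\cite{CD81} and Kesten~\cite{Kes86}, which rests on Kingman's Subadditive Ergodic Theorem~\cite{Kin68}. Ahlberg related the rate of convergence in the Shape Theorem to the moments of the weights, both on the lattice~\cite{Alattice} and on its cone-like subgraphs~\cite{Acone}. The purpose of this paper is to give a simpler proof of the main theorem of~\cite{Acone}.

Let $d\ge2$, and give the nearest-neighbour edges of $\Z^d$ i.i.d.\ weights $\tau_e\in[0,\infty)$. The weight $T(\Gamma)$ of a path $\Gamma$, or of any finite subgraph, is the sum of the weights of its edges. For $A\subset\R^d$ the \emph{travel time} within $A$ is
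$$
T_A(y,z):=\inf\big\{T(\Gamma):\Gamma\text{ is a lattice path from $y$ to $z$ with all vertices in }A\big\},
$$
and we write $T(y,z)$ when there is no restriction. Let $Y$ be the smallest of the $2d$ weights at the origin, so that $\Pr(Y>t)=\Pr(\tau_e>t)^{2d}$.

The only fact about the model that we take from the literature is the one that defines the \emph{time constant}~\cite{CD81,Kes86}: there is a semi-norm $\mu$ on $\R^d$, invariant under permutations and sign changes of the coordinates, such that for each $z\in\Z^d$
\begin{equation}\label{eq:mu}
\frac{T(0,nz)}{n}\to\mu(z)\quad\text{in probability, as }n\to\infty.
\end{equation}

\subsection{The strong law on cones}

Fix a unit vector $u\in\R^d$ and $c>0$. With $B(x,r)$ the closed Euclidean ball, put
$$
\Bc:=\bigcup_{a\ge0}B(au,ca),\qquad \Hc:=\bigcup_{a\ge0}B(au,ca+4\sqrt d),\qquad \iVH:=\Bc\cap\Z^d.
$$
The following is~\cite[Theorem~1]{Acone}. The origin is left out of all sums over $\iVH$.

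\begin{thm}\label{thm:main}
For every $\eps>0$ and $p>0$,
$$
\E[Y^p]<\infty\quad\Longleftrightarrow\quad\sum_{z\in\iVH}|z|^{p-d}\,\Pr\big(|T_\Hc(0,z)-\mu(z)|>\eps|z|\big)<\infty.
$$
\end{thm}

For $c>1$ we have $\Bc=\R^d$, and the statement becomes~\cite[Theorem~1]{Alattice}.

\subsection{Comparison with earlier work}

One would like to bound $T_\Hc(0,z)$ by adding up travel times between evenly spaced sites on the way to $z$. But each such site costs a copy of $Y$, whose mean may be infinite when $p<1$. Ahlberg avoids this by working with travel times between cross-sections of a cylinder, which he joins by a regeneration argument~\cite{Alattice}. His estimate holds for one rational direction at a time, and a further geometric construction is needed to fit cylinders into the cone~\cite{Acone}. For deviations below the time constant he uses Kesten's shape theorem without moment conditions and an inequality of BK type.

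We keep the evenly spaced sites, but move each of them a bounded distance, onto a light connected set that surrounds it. These \emph{cages} are modelled on the shells of Cox and Durrett~\cite{CD81} and Kesten~\cite{Kes86}; see also Zhang~\cite{Zha10}, who replaces the endpoints by boxes of polylogarithmic size. A shell has bounded edge weights and unbounded size, and its construction requires percolation estimates. A cage has bounded size and unbounded edge weights, and is found by taking $2d$ minima. Because of the bounded size, the sums that we meet have finitely dependent terms, and expanding a power is enough to control them. All directions are handled at once, and a single translation places the construction inside the cone.

The cages are the new ingredient. The remaining steps adapt known arguments, and are proved here in full. The gain of moments from a minimum over disjoint sets of edges goes back to~\cite{CD81}, and Lemma~\ref{lma:near} is the form of it used in~\cite[Section~2.1]{Acone}. Block decompositions for the upper tail are standard for light-tailed weights; see~\cite[Lemma~3.1]{CZ03} and the appendix of~\cite{Nak19}. For the lower tail we follow the coarse-graining of~\cite{GK84} and~\cite[Theorem~5.2]{Kes86}, with balls for $\mu$ as in~\cite[Section~3]{Alattice}. There we use the familiar device of cutting a path at last exits, so that independence can replace the BK inequality.

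\subsection{Notation}

The Euclidean, $\ell^1$- and supremum norms are $|\cdot|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. We write $\ebf_1,\ldots,\ebf_d$ for the coordinate vectors, $\Lambda_n:=\{-n,\ldots,n\}^d$, and $m:=\mu(\ebf_1)$. Integer parts of vectors are taken coordinatewise. Constants may depend on $d$, $u$, $c$, the weight distribution, and the parameters $\eps$, $p$ and $q$. The value of $C$ may change between occurrences.

\subsection{Outline}

Section~\ref{sec:prel} contains two elementary lemmas, the construction of the cages, and a law of large numbers for travel times between them. In Section~\ref{sec:LD} we estimate deviations above and below the time constant, and in Section~\ref{sec:sum} we sum these estimates to obtain Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

The time constant satisfies
\begin{equation}\label{eq:norm}
m\|x\|_\infty\,\le\,\mu(x)\,\le\,dm\|x\|_\infty\quad\text{for }x\in\R^d.
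\end{equation}
The upper bound is the triangle inequality. For the lower bound, note that $x_i\ebf_i$ is the average of $x$ and the point obtained from $x$ by changing the signs of all other coordinates.

We shall twice use the following classical moment bound.

\begin{lma}\label{lma:sum}
Let $q,r\ge1$ be integers. Suppose that each of $X_1,\ldots,X_n$ satisfies $\E[X_i^{2q}]\le b$ and is independent of the family $(X_j)_{|j-i|>r}$. Then, with $C$ depending only on $q$ and $r$,
$$
\E\bigg[\Big(\sum_{i=1}^n\big(X_i-\E[X_i]\big)\Big)^{2q}\bigg]\,\le\,Cb\,n^q.
$$
\end{lma}

\begin{proof}
Expand the power. By H\"older's inequality each term has mean at most $4^qb$. The mean is zero unless each of the $2q$ indices is within distance $r$ of another one. In that case the indices form at most $q$ groups, each of diameter at most $2qr$, which leaves at most $Cn^q$ terms.
\end{proof}

\subsection{Geometry of the cone}

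It is immediate from the definitions that $\Bc$ is closed under addition and under multiplication by non-negative numbers, that it contains arbitrarily large balls, and that $\Hc=\Bc+B(0,4\sqrt d)$. Nothing else about the cone is needed. The margin $4\sqrt d$ enters only in the next lemma.

\begin{lma}\label{lma:near}
If $y,z\in\iVH$ and $\|z-y\|_1\le N$, then for all $t>0$
$$
\Pr\big(T_\Hc(y,z)>9Nt\big)\,\le\,9^{2d}N\,\Pr(Y>t).
$$
\end{lma}

\begin{proof}
Let $x$ run along the line segment from $y$ to $z$, which lies in $\Bc$, and follow $\lfloor x\rfloor$, carrying out simultaneous jumps one coordinate at a time. This gives a lattice path from $y$ to $z$ with $\|z-y\|_1$ edges, whose vertices are within distance $\sqrt d$ of $\Bc$.

The sites $0$ and $\ebf_1$ are joined by $2d$ edge-disjoint paths with at most nine edges each: the edge itself, the paths $0,\pm\ebf_j,\ebf_1\pm\ebf_j,\ebf_1$ for $2\le j\le d$, and the path that turns at $-\ebf_1$, $-\ebf_1+2\ebf_2$, $2\ebf_1+2\ebf_2$ and $2\ebf_1$. They all lie in $B(0,2\sqrt d)$. By symmetry, the endpoints of each edge of our lattice path are joined by $2d$ such paths in $\Hc$. The probability that all $2d$ have weight above $9t$ is at most $(9\,\Pr(\tau_e>t))^{2d}=9^{2d}\,\Pr(Y>t)$. A union bound over the edges finishes the proof.
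\end{proof}

\subsection{Cages}

From here to the end of Section~\ref{sec:LD} we assume that $\E[Y^p]<\infty$ for some $p>0$. Fix an arbitrary integer $q>d$, and then an integer $k>4dq/p$.

For a site $x$, a direction $i\in\{1,\ldots,d\}$ and a sign $\sigma\in\{-1,1\}$, consider the $k$ parallel \emph{plates}
$$
\big\{y\in x+\Lambda_{2k}:\ y_i=x_i+\sigma j\big\},\qquad j=1,\ldots,k,
$$
viewed as induced subgraphs of the lattice. Call the lightest of them a \emph{wall} of $x$, choosing the least $j$ in case of a tie. The \emph{cage} $S_x$ is the union of the $2d$ walls of $x$, and $W_x$ is its weight. In the plane, a cage looks like the symbol $\#$ with $x$ in the middle cell. Let $\hat x\in x+\Lambda_k$ be the vertex at which the $d$ walls with $\sigma=1$ meet. The construction commutes with translations, and $S_x$, $W_x$ and $\hat x$ are determined by the weights in $x+\Lambda_{2k}$.

\begin{lma}\label{lma:cage}
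The cages have the following properties.
\begin{enumerate}[\quad(a)]
\item $\E[W_0^{2q}]<\infty$.
\item If $A\subset\Z^d$ is finite and connected and $x,y\in A$, then $T_{A+\Lambda_{2k}}(\hat x,\hat y)\le\sum_{v\in A}W_v$.
\item $T(\hat x,\hat y)\le T(x,y)+W_x+W_y$ for all $x,y\in\Z^d$.
\end{enumerate}
\end{lma}

\begin{proof}
By Markov's inequality, $\Pr(\tau_e>t)=\Pr(Y>t)^{1/(2d)}\le Ct^{-p/(2d)}$. A plate has a fixed number of edges, so its weight obeys a bound of the same form. The $k$ parallel plates are disjoint, so a wall has weight above $t$ with probability at most $Ct^{-kp/(2d)}$. Since $kp/(2d)>2q$, this proves~(a).

Suppose that $\|x-y\|_\infty\le k$ and $i\neq i'$. Then each wall of $x$ normal to $\ebf_i$ meets each wall of $y$ normal to $\ebf_{i'}$. Indeed, if these walls are at levels $x_i+\sigma j$ and $y_{i'}+\sigma'j'$, then substituting these two numbers for the coordinates $i$ and $i'$ of $x$ gives a site in both $x+\Lambda_{2k}$ and $y+\Lambda_{2k}$. Taking $x=y$, and recalling that $d\ge2$, we see that every cage is connected. We also see that $S_x$ meets $S_y$ whenever $\|x-y\|_\infty\le k$. Hence $\bigcup_{v\in A}S_v$ is connected, which gives~(b), and (c) follows in the case $\|x-y\|_\infty\le k$.

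If $\|x-y\|_\infty>k$, follow any path from $x$ to $y$ until it first reaches a face of the cube $x+\Lambda_k$. By then it has visited all $k$ plates on that side of $x$, and in particular a wall. So the path meets $S_x$, and for the same reason it meets $S_y$. Its union with the two cages connects $\hat x$ to $\hat y$, which proves~(c).
\end{proof}

\subsection{Comparison with the time constant}

With high moments at hand, the usual approximation by a finite grid makes~\eqref{eq:mu} uniform. Let
$$
\Delta_n:=\max_{x,y\in\Lambda_n}\big|T(\hat x,\hat y)-\mu(y-x)\big|.
$$

\begin{lma}\label{lma:uniform}
As $n\to\infty$, we have $\E[\Delta_n]=o(n)$ and
\begin{equation}\label{eq:nofast}
\E\Big[\max_{x,y\in\Lambda_n}\big(\mu(y-x)-T(x,y)\big)_+\Big]=o(n).
\end{equation}
\end{lma}

\begin{proof}
Let $\ell\ge1$ and $\|x-y\|_\infty\le\ell$. By Lemma~\ref{lma:cage}(b), $T(\hat x,\hat y)$ is at most the sum of $W_v$ along a lattice path from $x$ to $y$ with $\|x-y\|_1$ edges. This sum has mean at most $C_0\ell$, where $C_0:=(d+1)\E[W_0]$, and Lemma~\ref{lma:sum} applies to it with $r=4dk$. Thus
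\begin{equation}\label{eq:crude}
\E\Big[\big(T(\hat x,\hat y)-C_0\ell\big)_+^{2q}\Big]\le C\ell^q\quad\text{whenever }\|x-y\|_\infty\le\ell.
\end{equation}

Fix an integer $N\ge1$ and let $\ell=\lceil n/N\rceil$. For each $x\in\Lambda_n$ choose a point $g(x)$ of the grid $\ell\Lambda_N$ with $\|x-g(x)\|_\infty\le\ell$. By the triangle inequality and~\eqref{eq:norm},
\begin{equation}\label{eq:grid}
\Delta_n\,\le\,\max_{v,w\in\Lambda_N}\big|T(\widehat{\ell v},\widehat{\ell w})-\ell\mu(w-v)\big|+2\max_{x\in\Lambda_n}T\big(\hat x,\widehat{g(x)}\big)+2dm\ell.
\end{equation}
We have $|T(\hat x,\hat y)-T(x,y)|\le T(x,\hat x)+T(y,\hat y)$, and the law of the finite variable $T(x,\hat x)$ does not depend on $x$. So~\eqref{eq:mu} shows that $T(\widehat{\ell v},\widehat{\ell w})/\ell\to\mu(w-v)$ in probability, for fixed $v$ and $w$. By~\eqref{eq:crude} these ratios are bounded in $L^{2q}$, so they converge in $L^1$. The first maximum in~\eqref{eq:grid} therefore has mean $o(n)$. Bounding a maximum of $2q$-th powers by their sum, we see from~\eqref{eq:crude} that the second maximum has mean at most
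$$
C_0\ell+\big(C(2n+1)^d\ell^q\big)^{1/(2q)}=C_0\ell+o(n),
$$
since $q>d$. Hence $\limsup_n\E[\Delta_n]/n\le2(C_0+dm)/N$, and $N$ was arbitrary.

By Lemma~\ref{lma:cage}(c), the maximum in~\eqref{eq:nofast} is at most $\Delta_n+2\max_{x\in\Lambda_n}W_x$. The last maximum has mean at most $\big((2n+1)^d\E[W_0^{2q}]\big)^{1/(2q)}=o(n)$.
\end{proof}

\begin{remark}
Under the present moment assumption, the shells of~\cite{CD81,Kes86} are not needed even for~\eqref{eq:mu}. The pseudo-metric $T(\hat x,\hat y)$ is stationary and, by Lemma~\ref{lma:cage}, integrable. Kingman's theorem thus gives the convergence of $T(\hat0,\widehat{nz})/n$ to a constant, and the comparison below~\eqref{eq:grid} transfers it to $T(0,nz)/n$.
\end{remark}

\section{Large deviations on the cone}\label{sec:LD}

As in~\cite{Acone}, the strong law will follow from a bound on each term of the series. The bound is Theorem~9 of that paper.

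\begin{thm}\label{thm:LD}
Suppose that $\E[Y^p]<\infty$ for some $p>0$, and let $\eps>0$ and $q\ge1$. There is $M<\infty$ such that, for all non-zero $z\in\iVH$ and all $t\ge|z|$,
$$
\Pr\big(|T_\Hc(0,z)-\mu(z)|>\eps t\big)\,\le\,M\,\Pr(Y>t/M)+Mt^{-q}.
$$
\end{thm}

Increasing $q$ strengthens the claim, so we may continue to take $q$ to be an integer larger than $d$.

\subsection{Deviations above the time constant}

\begin{prop}\label{prop:above}
For each $\eps>0$ there is $M<\infty$ such that, for all non-zero $z\in\iVH$ and all $t\ge|z|$,
$$
\Pr\big(T_\Hc(0,z)>\mu(z)+5\eps t\big)\,\le\,M\,\Pr(Y>t/M)+Mt^{-q}.
$$
\end{prop}

\begin{proof}
We first choose a step length $L$, a radius $R$ and a shift $w$, none of which depends on $z$ or $t$. By Lemma~\ref{lma:uniform} there is an integer $L\ge1$ with $\E[\Delta_L]+dm<\eps L$. For $y\in\Lambda_L$ and $R\ge L+2k$, Lemma~\ref{lma:cage}(b) gives
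\begin{equation}\label{eq:dom}
T_{\Lambda_R}(\hat0,\hat y)\,\le\sum_{v\in\Lambda_L}W_v.
\end{equation}
The left-hand side decreases to $T(\hat0,\hat y)$ as $R\to\infty$. By dominated convergence we can fix an integer $R\ge L+2k$ such that
\begin{equation}\label{eq:step}
\E\big[T_{\Lambda_R}(\hat0,\hat y)\big]\,\le\,\mu(y)-dm+\eps L\quad\text{for all }y\in\Lambda_L.
\end{equation}
Finally, fix $w\in\Z^d$ with $w+[-R-1,R+1]^d\subset\Bc$. By taking $M\ge L^q$ we may assume that $t\ge L$.

Let $n=\lceil\|z\|_\infty/L\rceil$ and $v_i=w+\lfloor iz/n\rfloor$ for $0\le i\le n$. Since $iz/n\in\Bc$ and $\Bc$ is closed under addition, all the boxes $v_i+\Lambda_R$ lie in $\Bc$. Therefore
\begin{equation}\label{eq:chain}
T_\Hc(0,z)\,\le\,T_\Hc(0,\hat v_0)+\sum_{i=0}^{n-1}X_i+T_\Hc(\hat v_n,z),\quad\text{where }X_i:=T_{v_i+\Lambda_R}(\hat v_i,\hat v_{i+1}).
\end{equation}

Each step $v_{i+1}-v_i$ differs from $z/n$ by less than one in every coordinate. It thus belongs to $\Lambda_L$ and satisfies $\mu(v_{i+1}-v_i)\le\mu(z)/n+dm$. As $nL\le2t$, we get from~\eqref{eq:step} that
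$$
\sum_{i=0}^{n-1}\E[X_i]\,\le\,\mu(z)+2\eps t.
$$
The variable $X_i$ is determined by the weights in $v_i+\Lambda_R$, and $\E[X_i^{2q}]\le C$ by~\eqref{eq:dom}. Moreover $\|v_i-v_j\|_\infty\ge|i-j|$, because $n\le\|z\|_\infty$. Lemma~\ref{lma:sum} with $r=2R$, Markov's inequality and $n\le t$ now yield
$$
\Pr\Big(\sum_{i=0}^{n-1}X_i>\mu(z)+3\eps t\Big)\,\le\,\frac{Cn^q}{(\eps t)^{2q}}\,\le\,\frac{C}{\eps^{2q}\,t^q}.
$$

It remains to bound the two outer terms of~\eqref{eq:chain}. The sites $\hat v_0$ and $\hat v_n$ belong to the subsets $w+\Lambda_k$ and $z+w+\Lambda_k$ of $\iVH$. Apply Lemma~\ref{lma:near}, with $N=\|w\|_1+dk$, to each of their $(2k+1)^d$ possible positions. This shows that each outer term exceeds $\eps t$ with probability at most $C\,\Pr\big(Y>\eps t/(9N)\big)$.
\end{proof}

\subsection{Deviations below the time constant}

Here the cone plays no role. The next bound is proved in~\cite{Alattice} for arbitrary weights; we need and prove it only under our standing moment assumption.

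\begin{prop}\label{prop:below}
For each $\eps>0$ there is $M<\infty$ such that, for all $z\in\Z^d$ and $t\ge|z|$,
$$
\Pr\big(T(0,z)<\mu(z)-\eps t\big)\,\le\,Me^{-t/M}.
$$
\end{prop}

\begin{proof}
The event is empty unless $\mu(z)>\eps t$, so assume this. Then $m>0$, and after rescaling the weights we may take $m=1$. We may also take $\eps<1$. Put $\delta=\eps/(4d)$, $K=(2d+1)^d$ and $L=d\ell$, where the integer $\ell$ is chosen below. Let
$$
D(x):=\{y\in\Z^d:\mu(y-x)<L\}.
$$
By~\eqref{eq:norm}, a site $y$ adjacent to $D(x)$ satisfies $y\in x+\Lambda_L$ and $\mu(y-x)<L+1$.

Call $x$ \emph{fast} if some path from $x$ leaves $D(x)$ and has weight less than $(1-\delta)(L+1)$. As the path may be stopped when it first leaves, this depends only on the weights in $x+\Lambda_L$. Tile $\Z^d$ by the cubes $Q_a=\ell a+\{0,\ldots,\ell-1\}^d$, $a\in\Z^d$, and call a cube \emph{bad} if it contains a fast site. If $Q_0$ is bad, then $\mu(y-x)-T(x,y)>\delta L-1$ for some $x,y\in\Lambda_{2L}$. So $\eta:=\Pr(Q_0\text{ is bad})$ tends to zero as $\ell\to\infty$, by~\eqref{eq:nofast}. Fix $\ell$ so that
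$$
2K\eta^{\delta/K}\le e^{-1}.
$$
The sets $Q_a+\Lambda_L$ are disjoint for distinct indices $a$ that are congruent modulo $2d+1$. There are $K$ congruence classes, so any $s$ given distinct cubes are all bad with probability at most $\eta^{s/K}$.

Let $n=\lfloor\mu(z)/(L+1)\rfloor$, and let $\Gamma$ be a self-avoiding path from $0$ to $z$. Put $v_0=0$, and for $0\le i<n$ let $v_{i+1}$ be the vertex that follows the \emph{last} visit of $\Gamma$ to $D(v_i)$. This vertex exists: by induction $\mu(v_i)\le i(L+1)$, so $z\notin D(v_i)$. The sites $v_0,\ldots,v_n$ appear along $\Gamma$ in this order. They lie in distinct cubes, since $v_j\notin D(v_i)$ for $j>i$, while $D(v_i)$ contains the cube of $v_i$ by~\eqref{eq:norm}. Since $v_{i+1}\in v_i+\Lambda_{d\ell}$, the indices of consecutive cubes differ by an element of $\Lambda_d$. Hence there are at most $K^n$ possible sequences of cubes.

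If $v_i$ is not fast, the part of $\Gamma$ from $v_i$ to $v_{i+1}$ has weight at least $(1-\delta)(L+1)$. So if $T(\Gamma)<(1-\delta)^2(L+1)n$, then more than $\delta n$ of the sites $v_0,\ldots,v_{n-1}$ lie in bad cubes. Summing over the sequence of cubes, and over the positions of the bad ones, gives
$$
\Pr\big(T(0,z)<(1-\delta)^2(L+1)n\big)\,\le\,K^n\,2^n\,\eta^{\delta n/K}\,\le\,e^{-n}\,\le\,e^{1-\eps t/(L+1)}.
$$
Finally, $\mu(z)\le dt$, so for $t\ge2(L+1)/\eps$ we have
$$
(1-\delta)^2(L+1)n\,\ge\,(1-2\delta)\mu(z)-(L+1)\,\ge\,\mu(z)-\eps t.
$$
Smaller values of $t$ are covered by increasing $M$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:LD}}]
Since $T_\Hc(0,z)\ge T(0,z)$, it suffices to add the bound of Proposition~\ref{prop:below} to that of Proposition~\ref{prop:above}, the latter with $\eps/5$ in place of $\eps$.
\end{proof}

\section{Summability of the deviation probabilities}\label{sec:sum}

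\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $G(s)$ be the sum of $|z|^{p-d}$ over $z\in\iVH$ with $0<|z|<s$. There are $O(j^{d-1})$ sites with $\|z\|_\infty=j$, so $G(s)\le Cs^p$ for all $s\ge0$. On the other hand, $\Bc$ contains the ball with centre $su/2$ and radius $\min\{c/2,1/4\}s$, on which $s/4\le|z|\le3s/4$. So $G(s)\ge s^p/C$ for large $s$. Consequently, for every $b>0$,
\begin{equation}\label{eq:series}
\sum_{z\in\iVH}|z|^{p-d}\,\Pr(Y>b|z|)=\E\big[G(Y/b)\big]<\infty\quad\Longleftrightarrow\quad\E[Y^p]<\infty.
\end{equation}

If $\E[Y^p]<\infty$, apply Theorem~\ref{thm:LD} with $t=|z|$ and $q=p+1$. The series in Theorem~\ref{thm:main} is then at most $M\E[G(MY)]+M\sum_{z\neq0}|z|^{-d-1}$, which is finite.

Conversely, for $z\neq0$ we have $T_\Hc(0,z)\ge Y$ and $\mu(z)\le dm|z|$. The series in Theorem~\ref{thm:main} therefore dominates the one in~\eqref{eq:series} with $b=dm+\eps$, and can converge only if $\E[Y^p]<\infty$.
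\end{proof}

\end{document}
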